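# When is the dual of an $A$-hypergeometric system hypergeometric?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every pointed integer matrix $A$ we determine all pairs of parameters whose $A$-hypergeometric systems are holonomically dual. This settles Walther's conjecture that the dual of a GKZ system is a GKZ system exactly when the parameter is not rank-jumping. The "only if" direction holds in every dimension. The "if" direction is false, even for homogeneous Cohen–Macaulay $A$. The conjecture becomes true if generalized GKZ systems are allowed. We also show that the monodromy at a rank-jumping parameter always has a repeated composition factor.

## 1. Introduction

Let $A$ be a $d\times n$ integer matrix whose columns $a_1,\dots,a_n$ are distinct, lie in an open half-space, and generate $\mathbb Z^d$. Let $D=\mathbb C\langle x,\xi\rangle$ be the Weyl algebra, where $\xi_j=\partial/\partial x_j$. Put
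$$R=\mathbb C[\xi],\qquad Q=\mathbb NA,\qquad S=\mathbb C[Q]=R/I_A,\qquad E=\sum_j a_jx_j\xi_j .$$
The GKZ system with parameter $\beta\in\mathbb C^d$ is $M(\beta)=D/D(I_A,E-\beta)$. Let $\mathcal E$ be the set of *rank-jumping* parameters, those with $\operatorname{rank}M(\beta)>\operatorname{vol}(A)$.

For holonomic $M$, let $M^*$ be $\operatorname{Ext}^n_D(M,D)$, made into a left module by the anti-automorphism $x\mapsto -x$, $\xi\mapsto\xi$. This is the usual dual followed by the coordinate change $x\mapsto-x$, written $\mathbb D(M)^\vee$ in [W]. Set
$$\mathcal T=\{\beta\in\mathbb C^d : M(\beta)^*\not\cong M(\gamma)\text{ for all }\gamma\in\mathbb C^d\}.$$
Remark 2 shows that nothing is gained by omitting the sign change or by allowing another matrix.

### Previous results

Takayama conjectured that $\mathcal T=\emptyset$. Walther [W] proved three results on this:

* $\mathcal T$ lies in a finite union of hyperplanes;
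* $\mathcal T=\emptyset$ if $S$ is Gorenstein;
* $\mathcal E\subseteq\mathcal T$ if $d=2$.

He then made the following conjecture.

> **Conjecture** [W, end of §4]. $\mathcal T=\mathcal E$.

Steiner [St2, Prop. 6.2, Thm. 6.3] proved that $\mathcal T=\emptyset$ when $S$ is normal. Görlach and Sevenheck [GS] extended Walther's duality theory to tautological systems. To my knowledge, neither inclusion in the conjecture had been decided in general.

Walther also proved that rank-jumping parameters have reducible monodromy. Reducibility was later characterized by Beukers [Beu] and, in general, by Schulze and Walther [SW2]. Simple subquotients of $M(\beta)$ were studied by Saito [Sa2] and Fang [F]. Characteristic cycle multiplicities are known to be minimal at generic parameters [SW1] and upper semicontinuous [T].

### New results

A *face* $F$ is the set of columns on a face of the cone $\mathbb R_{\ge0}A$; this includes $\emptyset$ and $A$. Put $Q_F=Q+\mathbb ZF$. For a facet $F$, let $h_F$ be the primitive integral linear form that vanishes on $F$ and is nonnegative on $A$.

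For a facet $F$ and $k\in\mathbb C$, say that $c\in\mathbb Z^d$ **reflects** $(F,k)$ if

> for every $\alpha\in\mathbb Z^d$ with $h_F(\alpha)=k$, exactly one of $\alpha$ and $c-\alpha$ lies in $Q_F$.

This condition is vacuous if $k\notin\mathbb Z$. Otherwise it involves only finitely many cosets of $\mathbb ZF$. It is a one-level version of the classical symmetry condition for numerical semigroups.

**Theorem A.** *For $\beta,\gamma\in\mathbb C^d$, one has $M(\beta)^*\cong M(\gamma)$ if and only if*

1. *$\beta\notin\mathcal E$ and $\gamma\notin\mathcal E$;*
2. *$c=\beta+\gamma$ lies in $\mathbb Z^d$;*
3. *$c$ reflects $(F,h_F(\beta))$ for every facet $F$.*

A *generalized GKZ system*, in the sense of [W], is the Euler–Koszul homology $H_0(N;\gamma)$ of a toric module $N$. The definitions are recalled in §2.

**Theorem B.** *$M(\beta)^*$ is a generalized GKZ system if and only if $\beta\notin\mathcal E$.*

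Call $(F,k)$ a **gap** if $k\in\mathbb N=\{0,1,\dots\}$ and some $\alpha\in\mathbb Z^d\setminus Q_F$ has $h_F(\alpha)=k$. There are finitely many gaps. Call a gap **obstructed** if no $c$ reflects it.

**Theorem C.**

**(a)** *We have $\mathcal E\subseteq\mathcal T\subseteq\mathcal E\cup\bigcup_{(F,k)\text{ a gap}}\{h_F=k\}$. In particular, $\mathcal T=\mathcal E$ if $S$ is regular in codimension one.*

**(b)** *$\mathcal T=\mathcal E$ if the cone is simplicial and $\mathbb ZF=\mathbb Z^d\cap\mathbb CF$ for every facet $F$. This covers all affine and all projective monomial curves.*

**(c)** *$\mathcal T$ contains the hyperplane $\{h_F=k\}$ for every obstructed gap $(F,k)$. The rest of $\mathcal T$ lies in a finite union of affine subspaces of codimension at least two.*

**(d)** *Walther's conjecture is false. For*
$$A=\begin{pmatrix}1&1&1&1&1\\0&3&0&1&2\\0&0&1&1&1\end{pmatrix}$$
*one has $\mathcal E=\emptyset$ and $\mathcal T=\{\beta_3=0\}$.*

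The last result strengthens Walther's theorem that rank jumps force reducibility. As in [W], monodromy is measured by the *rank module* $\mathbb C(x)\otimes_{\mathbb C[x]}M$ over $\mathbb C(x)\otimes_{\mathbb C[x]}D$.

**Theorem D.** *Let $\beta\in\mathbb C^d$ and $\gamma\in(\beta+\mathbb Z^d)\setminus\mathcal E$. The same simple modules occur as composition factors of $M(\beta)$ and $M(\gamma)$, and each occurs at least as often in $M(\beta)$ as in $M(\gamma)$. The same holds for their rank modules. Consequently, if $\beta\in\mathcal E$, some composition factor of the rank module of $M(\beta)$ occurs at least twice.*

For $d=2$, Walther showed that the dual of a rank-jumping system has two independent polynomial solutions, while a GKZ system has at most one. We extend his idea by replacing polynomials with test modules on arbitrary torus orbits. Several lemmas below are forms of known results. We credit them and include proofs in our sign conventions.

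## 2. Preliminaries

Grade $D$ by $\deg\xi_j=a_j=-\deg x_j$. Write $t^\alpha$ for the monomials of $\mathbb C[\mathbb Z^d]$. For a face $F$ put
$$\mathfrak a_F=(\xi_j:a_j\notin F),\quad \mathfrak p_F=I_A+\mathfrak a_F,\quad \varepsilon_F=\sum_{a_j\in F}a_j,\quad \Lambda_F(\beta)=\mathbb Z^d\cap(\beta+\mathbb CF).$$
The $\mathfrak p_F$ are the graded primes of $R$ containing $I_A$. A *support form* of $F$ is an integral linear form that vanishes on $F$ and is positive on $A\setminus F$.

A superscript $F$ means that all $\xi_j$ with $a_j\in F$ are inverted. Thus $S^F=\mathbb C[Q_F]$, and $D^F$ is an Ore localization of $D$. A module is *$I$-torsion* if each element is killed by a power of $I$. We use the following standard fact.

**(L)** Inverting a set of variables on an $I_A$-torsion module $V$ gives $V^G$, where $G$ is the smallest face containing the corresponding columns.

A *toric module* is a finitely generated graded $I_A$-torsion $R$-module. Equivalently, it has a finite graded filtration with quotients of the form $t^\alpha\mathbb C[\mathbb NF]$.

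For a graded $R$-module $N$, the Euler–Koszul complex $K(N;\beta)$ is the Koszul complex of the $d$ commuting endomorphisms
$$P\otimes m\mapsto P\,(E-\beta+\deg m)\otimes m$$
of $D\otimes_RN$. Its homology is denoted $H_i(N;\beta)$, and $H_0(S;\beta)=M(\beta)$. For a complex $N$ we take the total complex, with Koszul degree $i$ placed in cohomological degree $-i$.

The functor $K(-;\beta)$ is exact and commutes with direct limits and with inverting variables. The definition also gives three facts.

* $K(t^cN;\beta+c)=K(N;\beta)$, where $t^cN$ is $N$ with degrees raised by $c$.
* $E$ acts on $H_0(N;\beta)_\alpha$ by the scalar vector $\beta-\alpha$.
* **(Sc)** If a linear form $h$ vanishes on $F$, the corresponding combination of the $d$ endomorphisms acts on $D\otimes_R t^\alpha\mathbb C[\mathbb NF]$ as the scalar $h(\alpha-\beta)$.

We quote the following from Matusevich, Miller and Walther [MMW, §5, Thms. 6.6 and 9.1, Cors. 9.2 and 9.3]. Here $\mathfrak m=(\xi_1,\dots,\xi_n)$.

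**(MMW)** For toric $N$, all $H_i(N;\beta)$ are holonomic. The following are equivalent:

* $\beta\in\mathcal E$;
* $H_i(S;\beta)\ne0$ for some $i>0$;
* $\beta$ lies in the Zariski closure of the degrees of $\bigoplus_{i<d}H^i_{\mathfrak m}(S)$.

The set $\mathcal E$ is a finite union of proper affine subspaces. It is empty exactly when $S$ is Cohen–Macaulay. Outside $\mathcal E$ the rank is $\operatorname{vol}(A)$.

## 3. Test modules on torus orbits

View $D$ as the ring of differential operators on $\operatorname{Spec}R$, with $x_j=-\partial_{\xi_j}$. Then $M\mapsto M^*$ is ordinary holonomic duality on $\operatorname{Spec}R$. It commutes with restriction to the open set $U_F=\operatorname{Spec}R^F$. For a $D^F$-module, "dual" will mean the dual on $U_F$.

The orbit $O_F=\operatorname{Spec}\mathbb C[\mathbb ZF]$ is the smooth closed subvariety of $U_F$ defined by $\mathfrak p_F$. We use Kashiwara's equivalence and the compatibility of duality with closed embeddings [HTT, Thms. 1.6.1 and 2.7.2].

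For $\lambda\in\mathbb CF$ define the $D^F$-module
$$J_{F,\lambda}=H_0(\mathbb C[\mathbb ZF];\lambda).$$
In particular, $M(\beta)^A=J_{A,\beta}$.

**Lemma 1.** *Let $F$ be a face of codimension $e$.*

**(a)** *$J_{F,\lambda}$ is a simple holonomic $D^F$-module with support $O_F$. Its dual is $J_{F,-\lambda}$.*

**(b)** *If $\alpha\in\Lambda_F(\beta)$, then $H_p(t^\alpha\mathbb C[\mathbb ZF];\beta)$ is a direct sum of $\binom ep$ copies of $J_{F,\beta-\alpha}$. For all other $\alpha\in\mathbb Z^d$ it is zero.*

**(c)** *If a $D^F$-module $X$ is spanned by joint eigenvectors of $E$, its $\mathfrak p_F$-torsion submodule is a direct sum of modules $J_{F,\lambda}$.*

*Proof.* Let $r=d-e$. The surjection $\mathbb Z^F\to\mathbb ZF$ splits. So the torus $(\mathbb C^*)^F$ has monomial coordinates $y_1,\dots,y_r,u_1,\dots,u_{|F|-r}$, where the degrees $b_k$ of the $y_k$ form a basis of $\mathbb ZF$ and the $u_l$ have degree zero.

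Let $z$ be the list consisting of the $u_l-1$ and the $\xi_j$ with $a_j\notin F$. Then $(y,z)$ is a homogeneous coordinate system on $U_F$, and $\mathfrak p_FR^F=(z)$. With $\theta_k=y_k\partial_{y_k}$ we have
$$E\equiv-\sum_k b_k\theta_k-\varepsilon_F \pmod{D^F(z)} .$$
The module $D\otimes_R\mathbb C[\mathbb ZF]=D^F/D^F(z)$ is a free right $\mathbb C[\theta]$-module on the monomials in $y^{\pm1}$ and $\partial_z$.

Extend $b_1,\dots,b_r$ to a basis of $\mathbb C^d$, and let $\mu_1,\dots,\mu_d$ be the coordinates of $\lambda+\varepsilon_F$, for any $\lambda\in\mathbb C^d$. Up to sign, the endomorphisms defining $K(\mathbb C[\mathbb ZF];\lambda)$ are the regular sequence $\theta_k+\mu_k$ ($k\le r$) and the $e$ scalars $\mu_{r+1},\dots,\mu_d$. These scalars all vanish exactly when $\lambda\in\mathbb CF$. Taking $\lambda=\beta-\alpha$ proves (b).

For $\lambda\in\mathbb CF$ we obtain
$$J_{F,\lambda}=D^F/D^F(z,\theta_1+\mu_1,\dots,\theta_r+\mu_r).\tag{1}$$
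This is the direct image of the rank one connection $y^{-\mu}\mathcal O_{O_F}$. That connection is simple, depends only on $\mu$ modulo $\mathbb Z^r$, and has dual $y^{\mu}\mathcal O_{O_F}$. Since $\varepsilon_F\in\mathbb ZF$, this proves (a).

For (c), Kashiwara's equivalence shows that the torsion submodule is generated by $\{m\in X:\mathfrak p_Fm=0\}$. This space is stable under $E$, because $\mathfrak p_F$ is graded, so it is spanned by eigenvectors. An eigenvector in it with eigenvalue $\lambda$ generates a nonzero quotient of $H_0(\mathbb C[\mathbb ZF];\lambda)$. By (a) and (b), $\lambda\in\mathbb CF$ and this quotient is the simple module $J_{F,\lambda}$. ∎

**Remark 2.** By Lemma 1(a) with $F=A$, both $M(\beta)$ and $M(\beta)^*$ have support $V(I_A)$ in $\operatorname{Spec}R$. Suppose $M(\beta)^*$ is a GKZ system for another matrix $B$ satisfying our assumptions. Then $I_B=I_A$, so $B\in GL_d(\mathbb Z)A$, and $B$ defines the same family of systems as $A$.

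The dual without the sign change has support $-V(I_A)$. So it can be a GKZ system only if $(-1,\dots,-1)\in V(I_A)$. In that case, which includes all homogeneous $A$, every $M(\beta)$ is invariant under $x\mapsto-x$ and its two duals are isomorphic.

The next lemma is a functorial form of Saito's invariants $E_\tau(\beta)$ [Sa1]. Graded pieces in non-integral degrees are understood to be zero.

**Lemma 3.** *Let $N$ be a union of toric modules and let $\lambda\in\mathbb CF$. There is an isomorphism, natural in $N$,*
$$\operatorname{Hom}_D(H_0(N;\beta),J_{F,\lambda})\cong\operatorname{Hom}_{\mathbb C}(N^F_{\beta-\lambda},\mathbb C).$$
*For each nonzero $m\in N^F_{\beta-\lambda}$, some homomorphism $H_0(N;\beta)^F\to J_{F,\lambda}$ is nonzero on $1\otimes m$.*

*Proof.* Both sides turn direct limits into inverse limits, so we may assume $N$ is toric. Write $J=J_{F,\lambda}$.

A homomorphism $H_0(N;\beta)\to J$ is the same as an $R^F$-linear map $\phi:N^F\to J$ with $E\phi(m)=(\beta-\deg m)\phi(m)$ for homogeneous $m$. Since $E$ acts on $J_\alpha$ by $\lambda-\alpha$, this says that $\phi$ is homogeneous of degree $\lambda-\beta$.

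Put $B=\mathbb C[y^{\pm1}]$. By (1), $J=B[\partial_z]\cdot1$. Let $\pi:J\to B$ take the constant term in $\partial_z$. The pairing $(f,w)\mapsto\pi(fw)$ identifies $J$ with $\varinjlim_k\operatorname{Hom}_B(R^F/(z)^k,B)$. By adjunction, $\phi\mapsto\pi\phi$ is a graded isomorphism
$$\operatorname{Hom}_{R^F}(N^F,J)\cong\varinjlim_k\operatorname{Hom}_B(N^F/\mathfrak p_F^kN^F,B).$$
A $B$-linear map of degree $\lambda-\beta$ from a graded $B$-module $V$ to $B$ is the same as a linear form $V_{\beta-\lambda}\to B_0=\mathbb C$.

It remains to see that $(\mathfrak p_F^kN^F)_{\beta-\lambda}=0$ for large $k$. A power of $I_A$ kills $N$. A support form of $F$ is bounded below on the degrees of $N^F$, and each generator of $\mathfrak a_F$ increases it. This gives the vanishing.

The last assertion holds because the linear form attached to $\phi$ is the restriction of $\pi\phi$. ∎

**Lemma 4** (cf. [MMW, Prop. 5.3]). *Let $N$ be toric. If $N^F_\alpha=0$ for all faces $F$ and all $\alpha\in\Lambda_F(\beta)$, then $K(N;\beta)$ is exact. It is also exact if $\beta$ is outside the Zariski closure of the degrees of $N$.*

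*Proof.* Let $t^\alpha\mathbb C[\mathbb NF]$ be a quotient in a filtration of $N$. Then $N^F_\alpha\neq0$, and $\alpha+\mathbb CF$ lies in the closure of the degrees. Under either hypothesis, $\beta-\alpha\notin\mathbb CF$. By (Sc), the complex of this quotient is exact. ∎

A *monomial module* is a nonzero finitely generated graded $S$-submodule of $\mathbb C[\mathbb Z^d]$. The next lemma is a form of Saito's isomorphism criterion [Sa1]. The Euler–Koszul approach to it is due to Berkesch [Be].

**Lemma 5.** *For monomial modules $N_1,N_2$, one has $H_0(N_1;\gamma)\cong H_0(N_2;\gamma)$ if and only if $(N_1^F)_\alpha=(N_2^F)_\alpha$ for all faces $F$ and all $\alpha\in\Lambda_F(\gamma)$.*

*Proof.* Necessity follows from Lemma 3. Conversely, under the stated condition Lemma 4 applies to both quotients $(N_1+N_2)/N_i$. Hence both $H_0(N_i;\gamma)$ are isomorphic to $H_0(N_1+N_2;\gamma)$. ∎

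## 4. Local cohomology along an orbit

Fix a face $F$ of codimension $e$. Let
$$C=\Big(S^F\to\bigoplus_{a_j\notin F}S^F[\xi_j^{-1}]\to\cdots\Big)$$
be the Čech complex computing $H^\bullet_{\mathfrak a_F}(S^F)$, and put $Y=K(C;\beta)$. Since $Y$ is also the Čech complex of $K(S;\beta)^F$, there is a spectral sequence
$$E_2^{p,-q}=H^p_{\mathfrak a_F}\big(H_q(S;\beta)^F\big)\ \Longrightarrow\ H^{p-q}(Y).\tag{2}$$

The following is a version of Steiner's computation of restrictions to orbits [St1].

**Lemma 6.** *With $\alpha$ running over representatives of $\Lambda_F(\beta)/\mathbb ZF$,*
$$H^k(Y)\cong\bigoplus_\alpha\bigoplus_i H^i(C)_\alpha\otimes_{\mathbb C}J_{F,\beta-\alpha}^{\oplus\binom{e}{i-k}} .$$

*Proof.* Let $h$ be a support form of $F$. For a graded $S^F$-module $V$, let $V_{\ge l}$ be the submodule spanned by the degrees $\alpha$ with $h(\alpha)\ge l$. Each layer $V_{\ge l}/V_{\ge l+1}$ is a graded $\mathbb C[\mathbb ZF]$-module. Every such module is a direct sum of modules $t^\alpha\mathbb C[\mathbb ZF]$.

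Suppose $V$ is $\mathfrak a_F$-torsion and has no degree $\alpha$ with $h(\alpha)=h(\beta)$. Each finitely generated graded submodule of $V$ has finitely many nonzero layers. By Lemma 1(b) and passage to the limit, $K(V;\beta)$ is exact.

The modules $H^i(C)$ are $\mathfrak a_F$-torsion. So both sides of the formula vanish if $h(\beta)\notin\mathbb Z$.

Otherwise let $l=h(\beta)$. The differential of $C$ preserves degrees, so the preceding observation applies to all cohomology modules of $C/C_{\ge l}$ and of $C_{\ge l+1}$. Therefore the maps
$$C\leftarrow C_{\ge l}\to C_{\ge l}/C_{\ge l+1}$$
become quasi-isomorphisms after applying $K(-;\beta)$. The last complex consists of graded $\mathbb C[\mathbb ZF]$-modules. As all such modules are free, it is homotopy equivalent to its cohomology. Now apply Lemma 1(b). ∎

**Proposition 7.**

**(a)** *If $\beta\in\mathcal E$, there are a face $F$ of codimension $e\ge2$ and an $\alpha\in\Lambda_F(\beta)$ such that*
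$$\dim\operatorname{Hom}_D(M(\beta)^*,J_{F,\alpha-\beta})\ge e .$$

**(b)** *Let $\beta\notin\mathcal E$, let $F$ be a face and let $\alpha\in\Lambda_F(\beta)$. Then $\alpha\in Q_F$ if and only if $\alpha\in Q_G$ for all facets $G\supseteq F$.*

*Proof.* (a) By (MMW), there is a face $F$ with $H_q(S;\beta)^F\neq0$ for some $q>0$, for instance $F=\emptyset$. Choose $F$ maximal with this property. By (L), all $H_q(S;\beta)^F$ with $q>0$ are then $\mathfrak a_F$-torsion. Thus $E_2^{p,-q}=0$ in (2) when $p,q>0$, and the sequence degenerates. It gives
$$H^{-q}(Y)=H_q(S;\beta)^F\quad(q>0),\qquad H^0(Y)=H^0_{\mathfrak a_F}(M(\beta)^F)\subseteq M(\beta)^F .$$

Hence $H^{-q}(Y)\ne0$ for some $q>0$. By Lemma 6 there are $\alpha\in\Lambda_F(\beta)$ and $i\geq0$ with $H^i(C)_\alpha\neq0$ and $i+q\le e$. In particular $F\neq A$. Since $S$ is a domain, $H^0(C)=0$. Therefore
$$1\le i\le e-1,\qquad\text{and so}\qquad \binom ei\ge e\ge2 .$$
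Lemma 6 with $k=0$ now shows that $M(\beta)^F$ contains $J_{F,\beta-\alpha}^{\oplus e}$. Dualizing on $U_F$ gives a surjection $(M(\beta)^*)^F\to J_{F,\alpha-\beta}^{\oplus e}$. Its $e$ components restrict to linearly independent maps on $M(\beta)^*$.

(b) One implication is clear. Suppose $\alpha\notin Q_F$, but $\alpha\in Q_G$ for all facets $G\supseteq F$. Enlarging $F$, we may assume that $\alpha\in Q_G$ for all faces $G\supsetneq F$. The face $F$ is neither $A$ nor a facet, so $e\ge2$.

By (L), $C_\alpha$ is the augmented cochain complex of the full simplex on $A\setminus F$, with its first term $C^0_\alpha$ replaced by zero. Thus $H^1(C)_\alpha=\mathbb C$, and Lemma 6 gives $H^{1-e}(Y)\ne0$. But $\beta\notin\mathcal E$, so by (MMW) and (2) the complex $Y$ has no cohomology in negative degrees. This is a contradiction. ∎

Part (a) shows that $\mathcal E$ is covered by countably many affine subspaces of codimension at least two. This recovers the known fact that $\operatorname{codim}\mathcal E\ge2$.

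## 5. Proofs of Theorems A and B

Let $\omega=\operatorname{Ext}_R^{n-d}(S,t^{\varepsilon_A}R)$ be the canonical module. By graded local duality, $\omega$ is the graded dual of $H^d_{\mathfrak m}(S)$. The Ishida complex [MS, §13.3] gives $H^d_{\mathfrak m}(S)=\mathbb C[\mathbb Z^d]/\sum_GS^G$, with the sum over all facets. So $\omega$ is the monomial module spanned by the $t^\alpha$ with $-\alpha\notin Q_G$ for all facets $G$.

For any face $F$ it follows that
$$\omega^F_\alpha\ne0\iff-\alpha\notin Q_G\text{ for all facets }G\supseteq F.\tag{3}$$
Indeed, the left side means that $t^{\alpha+k\varepsilon_F}\in\omega$ for large $k$. If $G\supseteq F$, the condition $-\alpha-k\varepsilon_F\notin Q_G$ does not depend on $k$. If $G\not\supseteq F$, it holds for large $k$, because $h_G(\varepsilon_F)>0$.

The next lemma is the degenerate case of the duality spectral sequence of [MMW, §6].

**Lemma 8.** *If $\beta\notin\mathcal E$, then $M(\beta)^*\cong H_0(\omega;-\beta)$.*

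*Proof.* Let $P$ be a finite graded free resolution of $S$ over $R$. By (MMW), $K(P;\beta)$ is a free resolution of $M(\beta)$.

Our anti-automorphism fixes $R$ and sends $E-\beta+\alpha$ to $-(E+\beta+\varepsilon_A-\alpha)$. Since Koszul complexes are self-dual, it turns $\operatorname{Hom}_D(K(P;\beta),D)$ into
$$K\big(\operatorname{Hom}_R(P,t^{\varepsilon_A}R);-\beta\big)[-d].$$
The cohomology of $\operatorname{Hom}_R(P,t^{\varepsilon_A}R)$ in degree $n-i$ is the graded dual of $H^i_{\mathfrak m}(S)$. For $i<d$, (MMW) says that $-\beta$ is outside the closure of its degrees. By Lemma 4, only $i=d$ contributes. Taking cohomology in degree $n$ proves the lemma. ∎

### Proof of Theorem B

Lemma 8 gives one direction. For the other, suppose $X=M(\beta)^*$ is isomorphic to $H_0(N;\gamma)$ with $N$ toric.

*Step 1. For $F\ne A$, the module $X^F$ has no direct summand $J_{F,\lambda}$.*

By duality it suffices to prove this for $M(\beta)^F$. Apply Lemma 3 to the inclusion $S\subseteq S^A$. Since $S^F_{\beta-\lambda}\to S^A_{\beta-\lambda}$ is injective, every map $M(\beta)^F\to J_{F,\lambda}$ factors through $M(\beta)^A$. That module has no $\mathfrak p_F$-torsion, whereas $J_{F,\lambda}$ is $\mathfrak p_F$-torsion. So no such map has a section.

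*Step 2. The map $N^F_\alpha\to N^A_\alpha$ is injective for all $F$ and all $\alpha\in\Lambda_F(\gamma)$.*

Suppose $m\ne0$ lies in its kernel. Replace $F$ by a face containing it that is maximal among those in whose localization $m$ survives. Then $F\neq A$, and $m$ is $\mathfrak p_F$-torsion by (L).

By Lemma 3, some $\phi:X^F\to J_{F,\gamma-\alpha}$ is nonzero on the $\mathfrak p_F$-torsion element $1\otimes m$. By Lemma 1(c), $\phi$ is nonzero on a simple submodule of $X^F$. It maps this submodule isomorphically onto $J_{F,\gamma-\alpha}$. Thus $\phi$ splits, contradicting Step 1.

*Step 3. Conclusion.*

By Lemma 1(a), $X^A\cong J_{A,-\beta}=H_0(\mathbb C[\mathbb Z^d];-\beta)$. Applying Lemma 3 twice gives
$$\dim N^A_\alpha=\dim\operatorname{Hom}_D(J_{A,-\beta},J_{A,\gamma-\alpha})\le1 .$$
By Step 2 and Lemma 3, $\dim\operatorname{Hom}_D(X,J_{F,\lambda})\le1$ for all $F$ and all $\lambda\in\mathbb CF$. Proposition 7(a) now shows that $\beta\notin\mathcal E$. ∎

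### Proof of Theorem A

Suppose $M(\beta)^*\cong M(\gamma)$. Then also $M(\gamma)^*\cong M(\beta)$, so Theorem B gives condition 1. By Lemma 8, $M(\gamma)\cong H_0(\omega;-\beta)$. Comparing the eigenvalues of $E$ gives condition 2.

Now assume conditions 1 and 2. Then $M(\beta)^*\cong H_0(t^c\omega;\gamma)$. By Lemma 5 and (3), this module is isomorphic to $M(\gamma)=H_0(S;\gamma)$ if and only if, for every face $F$ and every $\alpha\in\Lambda_F(\gamma)$,
$$\alpha\in Q_F\iff c-\alpha\notin Q_G\text{ for all facets }G\supseteq F.\tag{4}$$

The map $\alpha\mapsto c-\alpha$ is a bijection $\Lambda_F(\gamma)\to\Lambda_F(\beta)$. So for a facet $F$, statement (4) says exactly that $c$ reflects $(F,h_F(\beta))$.

It remains to show that (4) for facets implies (4) for every face $F$. Since $\Lambda_F(\gamma)\subseteq\Lambda_G(\gamma)$ for $G\supseteq F$, the right side of (4) is then equivalent to $\alpha\in Q_G$ for all facets $G\supseteq F$. By Proposition 7(b) applied to $\gamma$, this is equivalent to $\alpha\in Q_F$. ∎

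## 6. Proof of Theorem C

The normalization $\tilde S$ of $S$ is spanned by the lattice points of the cone. For a facet $F$, the module $\tilde S^F$ is spanned by the $t^\alpha$ with $h_F(\alpha)\ge0$. Thus $F$ has a gap exactly when $S$ is non-normal along the divisor $O_F$. In particular, there are no gaps if $S$ is regular in codimension one.

Some monomial multiplies $\tilde S$ into $S$. Hence there is an integer $b\ge1$ such that, for all facets $F$ and all $\alpha\in\mathbb Z^d$,
$$h_F(\alpha)\ge b\ \Rightarrow\ \alpha\in Q_F,\qquad\quad h_F(\alpha)<0\ \Rightarrow\ \alpha\notin Q_F.\tag{5}$$
So there are finitely many gaps. Moreover, any pair $(F,k)$ that is not a gap is reflected by some $c$: take $h_F(c)$ very negative if $k\in\mathbb N$, and very positive otherwise.

**Parts (a) and (b).** Theorem A gives $\mathcal E\subseteq\mathcal T$. Let $\beta\notin\mathcal E$. Call a facet $F$ with $h_F(\beta)\in\mathbb Z$ *full* if $\Lambda_F(\beta)\subseteq Q_F$, and *empty* if $\Lambda_F(\beta)\cap Q_F=\emptyset$.

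*Claim.* Suppose every facet with $h_F(\beta)\in\mathbb Z$ is full or empty. Suppose also that some $w\in\mathbb R^d$ has $h_F(w)>0$ for all full $F$ and $h_F(w)<0$ for all empty $F$. Then $\beta\notin\mathcal T$.

By (5), condition 3 of Theorem A holds for every $c\in\mathbb Z^d$ satisfying
$$h_F(c)<h_F(\beta)\quad(F\text{ full}),\qquad h_F(c)\ge h_F(\beta)+b\quad(F\text{ empty}).$$
These $c$ include all lattice points in a translate of a nonempty open cone containing $-w$, so they are Zariski dense. One of them therefore has $c-\beta\notin\mathcal E$. Theorem A proves the claim.

For (a), let $\beta$ lie on no gap hyperplane. Then $F$ is full if $h_F(\beta)\in\mathbb N$, and empty if $h_F(\beta)$ is a negative integer. Take $w=\operatorname{Re}\beta+\eta\,\varepsilon_A$ with $\eta>0$ small.

For (b), each nonempty $\Lambda_F(\beta)$ is a single coset of $\mathbb ZF$, so $F$ is full or empty. The forms $h_F$ are linearly independent, so $w$ exists. The hypotheses of (b) hold if $d=1$. They also hold if $d=2$ and $A$ is homogeneous, since each facet is then a single primitive column.

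**Part (c).** By Theorem A, the hyperplanes of obstructed gaps lie in $\mathcal T$.

By (5), the vector $0$ reflects $(F,k)$ whenever $|k|\ge b$. So there is a finite set $\Sigma\subset\mathbb Z^d$, containing $0$, such that every pair $(F,k)$ other than an obstructed gap is reflected by some element of $\Sigma$. Put
$$b'=b+\max\{|h_F(c)| : c\in\Sigma,\ F\text{ a facet}\},\qquad \Omega=\mathbb Z\cap(-b',b').$$
By (5), every $c\in\Sigma$ reflects every $(F,k)$ with $k\notin\Omega$.

Let $Z$ be the union of the following sets:

* $\mathcal E$, and $c-\mathcal E$ for $c\in\Sigma$;
* the subspaces $\{h_F=k,\ h_G=l\}$ for distinct facets $F,G$ and $k,l\in\Omega$.

This is a finite union of affine subspaces of codimension at least two.

Let $\beta\notin Z$ lie on no obstructed hyperplane. At most one facet has $h_F(\beta)\in\Omega$. Choose $c\in\Sigma$ reflecting $(F,h_F(\beta))$ for that facet, or $c=0$ if there is none. Then $\gamma=c-\beta$ satisfies all conditions of Theorem A, so $\beta\notin\mathcal T$.

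**Part (d).** Adding $p$ columns from the first two and $q$ from the last three gives the points
$$(p+q,\ 3i+j,\ q),\qquad 0\le i\le p,\quad 0\le j\le2q.$$
The lattice points of the cone are the $(p+q,m,q)$ with $p,q\geq0$ and $0\le m\le3p+2q$. So $Q$ consists of all of them except those with $q=0$ and $3\nmid m$.

It follows that $\tilde S/S$ is free over $\mathbb C[\xi_1,\xi_2]$ on $t^{(1,1,0)}$ and $t^{(1,2,0)}$. It therefore has depth two. By Hochster's theorem, $\tilde S$ has depth three. The depth lemma shows that $S$ has depth three. Thus $S$ is Cohen–Macaulay and $\mathcal E=\emptyset$.

For the facet $F=\{a_1,a_2\}$ we have $h_F(\alpha)=\alpha_3$ and
$$Q_F=\{\alpha_3\ge1\}\cup\{\alpha_3=0,\ 3\mid\alpha_2\}.$$
Every other facet $G$ contains a column with third coordinate $1$. If $h_G(\alpha)\ge0$, then for large $k$ the point $\alpha+k\varepsilon_G$ lies in the cone and has positive third coordinate. Hence $\alpha\in Q_G$. So $(F,0)$ is the only gap.

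Each level $\{\alpha_3=k\}$ consists of three cosets of $\mathbb ZF$. The number of these lying in $Q_F$ is $0$ for $k<0$, is $1$ for $k=0$, and is $3$ for $k>0$. If $c$ reflected $(F,0)$, this number would be $2$ at level $c_3$. So $(F,0)$ is obstructed. Parts (a) and (c) give $\mathcal T=\{\beta_3=0\}$. ∎

**Example 9.** The conjecture can fail even when no gap is obstructed. Let
$$A=\begin{pmatrix}2&0&1&2&1\\0&2&1&1&2\end{pmatrix}.$$
Then $Q$ is $\mathbb N^2$ without the odd points of the two axes. The ring $S$ is free over $\mathbb C[t_1^2,t_2^2]$ on $1,\ t_1t_2,\ t_1^2t_2,\ t_1t_2^2$, so $\mathcal E=\emptyset$.

There are two gaps. The level $\alpha_2=0$ is reflected exactly by the vectors $(\text{odd},0)$, and the level $\alpha_1=0$ exactly by the vectors $(0,\text{odd})$. No vector reflects both, so $0\in\mathcal T$.

If $\beta_1\beta_2\ne0$, then $c=0$ satisfies Theorem A. If $\beta_2=0\neq\beta_1$, take $c=(-1,0)$ when $\beta_1$ is a positive integer, and $c=(1,0)$ otherwise. The remaining case is symmetric. Hence $\mathcal T=\{0\}$.

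## 7. Proof of Theorem D

Write $[M]$ for the class of $M$ in the Grothendieck group of holonomic $D$-modules. Write $[M]\ge[M']$ if every simple module occurs at least as often in $M$ as in $M'$.

The set $(\beta+Q)\cap(\gamma+Q)$ contains a translate of $Q$, so it is Zariski dense. Choose $\delta\notin\mathcal E$ in it.

*Step 1. $[M(\gamma)]=[M(\delta)]$.*

Let $F\ne A$. By (Sc), the complex $K(t^\alpha\mathbb C[\mathbb NF];\delta)$ is either exact or of the form $K'\oplus K'[1]$. In both cases the alternating sum of the classes of its homology is zero.

The module $S/t^{\delta-\gamma}S$ is filtered by such modules $t^\alpha\mathbb C[\mathbb NF]$. Hence $K(S;\delta)$ and $K(t^{\delta-\gamma}S;\delta)=K(S;\gamma)$ have the same alternating sum. Neither has higher homology, which proves Step 1. The same argument shows that all parameters in $(\beta+\mathbb Z^d)\setminus\mathcal E$ give the same class.

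*Step 2. $[M(\beta)]\ge[M(\delta)]$.*

We use the classical comparison of two lattices in a one-parameter family; compare [T] for characteristic cycles. Choose $v\in\mathbb C^d$ outside $\mathbb CF$ for all faces $F\neq A$. Let $s$ be an indeterminate. For toric $N$, let $\mathcal H(N)$ be the $D[s]$-module $H_0(N;\delta+sv)$, formed from $D[s]\otimes_RN$. This functor is right exact, and $\mathcal H(N)/s\mathcal H(N)=H_0(N;\delta)$.

Put $u=\delta-\beta$. Let $V$ be the image of $\mathcal H(t^uS)$ in $\mathcal H(S)$, and let
$$W=\mathcal H(S)/V=\mathcal H(S/t^uS).$$

We claim that $W$ is holonomic over $D$. By right exactness, it suffices to show this for $\mathcal H(t^\alpha\mathbb C[\mathbb NF])$ with $F\ne A$. Choose a linear form $h$ vanishing on $F$ with $h(v)=1$. By (Sc), $s$ acts on this module as the scalar $s_0=h(\alpha-\delta)$. So the module equals $H_0(t^\alpha\mathbb C[\mathbb NF];\delta+s_0v)$, which is holonomic.

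Multiplication by $s$ on the Euler–Koszul complex over $D[s]$ gives an exact sequence
$$H_1(S;\delta)\to\mathcal H(S)\xrightarrow{\ s\ }\mathcal H(S).$$
Since $\delta\notin\mathcal E$, multiplication by $s$ is injective on $\mathcal H(S)$. The snake lemma gives
$$0\to\ker(s|_W)\to V/sV\to M(\delta)\to W/sW\to0 .$$
As $W$ has finite length, the two outer terms have the same class. Hence $[V/sV]=[M(\delta)]$. Since $V/sV$ is a quotient of $H_0(t^uS;\delta)=M(\beta)$, Step 2 follows.

*Step 3. Every composition factor $L$ of $M(\beta)$ occurs in $M(\gamma)$.*

The module $L$ is $I_A$-torsion. It is graded by the eigenspaces of $E$, whose eigenvalues lie in $\beta+\mathbb Z^d$. Taking an associated prime over $R$, we find an eigenvector $m\in L$ whose annihilator in $R$ is some $\mathfrak p_F$. Let $\lambda$ be its eigenvalue.

The element $m$ survives in $L^F$. Since $L$ is simple, it embeds in $L^F=D^Fm$, which is a quotient of $H_0(\mathbb C[\mathbb ZF];\lambda)$. By Lemma 1, $\lambda\in\mathbb CF$ and $L^F\cong J_{F,\lambda}$. By clearing denominators, every nonzero $D$-submodule of $L^F$ meets $L$, and hence contains $L$.

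Choose $\delta'\in(\lambda+Q)\setminus\mathcal E$. Lemma 3 gives a nonzero map $M(\delta')\to J_{F,\lambda}$. Its image contains $L$, so $L$ occurs in $M(\delta')$. By Step 1, $L$ occurs in $M(\gamma)$.

*Step 4. Rank modules.*

The functor $\mathbb C(x)\otimes_{\mathbb C[x]}-$ is exact and sends each simple module to a simple module or to zero. So Steps 1–3 give the same conclusions for rank modules.

If $\beta\in\mathcal E$, then $\operatorname{rank}M(\beta)>\operatorname{rank}M(\gamma)$. Some simple factor therefore occurs more often in the rank module of $M(\beta)$ than in that of $M(\gamma)$. It occurs at least once in the latter, so at least twice in the former. ∎
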